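# Entropy is the extremal Φ-entropy, and an asymptotically sharp Beckner constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adamczak, Polaczyk and Strzelecki proved that the modified log-Sobolev inequality implies the Beckner inequalities, that is, the Φ-Sobolev inequalities for $\Phi(x)=x^p$, $1<p\le2$. Gao, Junge, Xu and Zhang recently removed the loss in the constant. We determine all Φ for which this lossless implication holds: it holds if and only if $1/\Phi''$ is concave. For these Φ, strong data processing, Brascamp–Lieb and entropy factorization inequalities also transfer without loss. We then improve the Beckner constant itself. We find its best lower bound in terms of the modified log-Sobolev constant and the spectral gap, up to a factor that tends to 1 uniformly as $p\to1$.

## 1. Setting, previous work and results

Let $(\mathcal X,\mu)$ be a probability space, and let $\mathcal E$ be a symmetric nonnegative bilinear form on a linear space $\mathcal D$ of measurable functions. Write $\Delta f(x,y)=f(x)-f(y)$. We use Assumption 1 of [APS]:

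**(A)** $\mathcal D$ is stable under composition with Lipschitz maps $\mathbb R\to\mathbb R$. If $\Delta f_1\Delta f_2\le\Delta g_1\Delta g_2$ pointwise, then $\mathcal E(f_1,f_2)\le\mathcal E(g_1,g_2)$.

In Theorem 3 we use **(A⁺)**, which is (A) with a sum of two products allowed on the left. Both conditions hold for jump forms, for gradient forms, and for the Dirichlet form $\lim_{t\to0}\frac1{2t}\iint\Delta f\,\Delta g\,P_t(x,dy)\mu(dx)$ of any reversible Markov semigroup.

Throughout, $I$ is an open interval, $\Phi\in C^2(I)$ and $\Phi''>0$. Put $\operatorname{Ent}^\Phi_\mu f=\mu\Phi(f)-\Phi(\mu f)$, and write $\operatorname{Ent}_\mu$ when $\Phi=x\log x$. Let $\kappa_\Phi$ be the largest constant such that
$$\kappa_\Phi\operatorname{Ent}^\Phi_\mu f\le\mathcal E(f,\Phi'(f))\tag{1}$$
for all $f\in\mathcal D$ with values in a compact subset of $I$. In the normalization of [APS], the optimal modified log-Sobolev, Beckner and Poincaré constants are
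$$\rho_0=\kappa_{x\log x},\qquad\alpha_p=\tfrac12\kappa_{x^p},\qquad\lambda=\tfrac12\kappa_{x^2}.$$
Linearizing (1) at a constant gives $\kappa_\Phi\le2\lambda$. In particular $\rho_0\le2\lambda$.

The restriction to compact ranges is harmless. If $\kappa_\Phi>0$, then $\lambda>0$, so $\mathcal D\subset L^2(\mu)$. Truncating $f$ decreases the right side of (1), by (A). Fatou's lemma then extends (1) to all $f$ with $f,\Phi'(f)\in\mathcal D$.

### Best previous results

- The main theorem of [APS] states that $\alpha_p\ge K_p\rho_0$, where $K_p\ge0.17$ and $K_p\to1/2$ as $p\to1$. That paper also proves $\alpha_p\ge2\lambda(p-1)/p$, and asks for the best $K_p$.
- Gao, Junge, Xu and Zhang [GJXZ] answered this question using a positive integral representation in terms of entropies. The optimal universal bound is $\alpha_p\ge\rho_0/2$.
- For diffusions, Lei, Li, Wu and Wu [LLWW] proved a monotonicity theorem which shows that $\alpha_p$ is nondecreasing in $p$. Also for diffusions, Arnold, Bartier and Dolbeault [ABD] proved
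$$\alpha_p\ge\frac{2\lambda(p-1)/p}{1-\big((2-p)/p\big)^{2\lambda/\rho_0}}.$$
Their proof uses hypercontractivity, which does not follow from $\rho_0>0$ for jump processes.
- Concavity of $1/\Phi''$ is the Latała–Oleszkiewicz condition for tensorization of Φ-entropies [LO]. For this class, (1) has been proved under curvature-type or model-specific hypotheses; see [Ch, Co].

### New results

**Theorem 1.** *The following are equivalent.*

*(a) $1/\Phi''$ is concave on $I$.*

*(b) $\kappa_\Phi\ge\rho_0$ for every pair $(\mu,\mathcal E)$ satisfying (A).*

*(c) $\kappa_\Phi\ge\rho_0$ for the simple random walk on $\{-1,1\}^n$, for every $n$.*

Thus $\rho_0$ is the minimum of $\kappa_\Phi$ over the Latała–Oleszkiewicz class, and no Φ can be added to this class. The case $\Phi=x^p$ is the bound $\alpha_p\ge\rho_0/2$.

Superposing shifted entropies cannot prove Theorem 1. It reaches only functions with $\Phi''(x)=c+\int_{\mathbb R\setminus I}|x-s|^{-1}\pi(ds)$, where $c\ge0$ and $\pi\ge0$. Such a $\Phi''$ extends analytically to the upper half-plane. This excludes, for example, $1/\Phi''=\min(x,1)$, $\tanh x$ and $1-e^{-x}$ on $(0,\infty)$.

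The method needs neither reversibility nor continuous time. A *Markov operator* is a positive linear map $T:L^\infty(\mu)\to L^\infty(\mu')$ between probability spaces, with $T1=1$ and $\mu'(Tf)=\mu f$.

**Theorem 2.** *Let $T_i:L^\infty(\mu)\to L^\infty(\mu_i)$, $1\le i\le k$, be Markov operators, and let $c_0,\dots,c_k\ge0$. Suppose that*
$$\sum_{i=1}^kc_i\operatorname{Ent}_{\mu_i}(T_ig)\le c_0\operatorname{Ent}_\mu g$$
*for all bounded $g$ with $\inf g>0$. If $1/\Phi''$ is concave, then*
$$\sum_{i=1}^kc_i\operatorname{Ent}^\Phi_{\mu_i}(T_if)\le c_0\operatorname{Ent}^\Phi_\mu f$$
*for all $f$ with values in a compact subset of $I$.*

Taking $k=1$ transfers entropy contraction for any channel or any, possibly nonreversible, semigroup. Taking conditional expectations shows that the hypercontractivity ribbon is the smallest of the Φ-ribbons of Beigi and Gohari [BG]. By the chain rule for Φ-entropy, approximate tensorization and block factorization also transfer with unchanged constants.

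Our last result is a numerical improvement for the Beckner inequalities themselves. Set
$$\mathsf B_p(\rho,\ell)=\frac{2\ell(p-1)}{1-\exp\big(-4\ell(p-1)/\rho\big)}.$$
This function is increasing in $\rho$ and in $\ell$.

**Theorem 3.** *Let $1<p\le2$.*

*(i) There is a universal constant $C$ such that, under (A⁺) and if $\rho_0>0$,*
$$\alpha_p\ge\Big(1-C(p-1)\log\frac e{p-1}\Big)\,\mathsf B_p(\rho_0,\lambda).$$

*(ii) For $0<\rho<2\ell$, the infimum of $\alpha_p$ over Dirichlet forms with $\rho_0\ge\rho$ and $\lambda\ge\ell$ is at most $\mathsf B_p(\rho,\ell)/p$.*

So $\mathsf B_p$ is asymptotically the best possible bound as $p\to1$, uniformly in $\rho_0/\lambda$. This is the regime that governs high moments in [APS].

The quantity $\mathsf B_p(\rho_0,\lambda)$ always exceeds the previous general bound $\max\{\rho_0/2,\,2\lambda(p-1)/p\}$. At $\rho_0=4\lambda(p-1)$ the ratio is $e/(e-1)\approx1.58$. Part (i) is informative only for $p$ near 1, and we do not determine the exact two-parameter bound for fixed $p$.

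## 2. A localization lemma

In the variable $s=\Phi'(x)$, both sides of (1) are linear in the weight $\omega=dx/ds$, subject to one linear constraint. Concavity of $1/\Phi''$ means that $\omega$ is log-concave, while ordinary entropy corresponds to exponential $\omega$.

We therefore use a one-dimensional form of the localization principle of Kannan, Lovász and Simonovits [KLS]; see also [FG]. We need it for measures rather than continuous densities, so we give a proof.

Let $K$ be a compact interval with $0$ in its interior. Let $A$ be a bounded Borel function on $K$ with $sA(s)>0$ at every interior point $s\ne0$. Call a bounded Borel function $\nu$ *centered* if $\int_K\nu A\,ds=0$. A *needle* is a function $e^{as}\mathbf 1_J(s)$, where $a\in\mathbb R$ and $J\subset K$ is a compact interval with $0$ in its interior.

**Lemma 4.** *Let $\beta$ be a finite signed Borel measure on $K$ with $\beta(\{s\})\ge0$ for all $s$. Suppose that $\int\nu\,d\beta\ge0$ for every centered needle $\nu$. Then $\int\omega\,d\beta\ge0$ for every bounded, centered, log-concave $\omega:K\to[0,\infty)$.*

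*Proof.* Let $J\subset K$ be any interval, closed or not, with $0$ in its interior. The map $a\mapsto\int_Je^{as}A\,ds$ is continuous, strictly increasing and onto $\mathbb R$. Let $a(J)$ be its zero. If compact intervals $J_n$ increase to $J$, then $a(J_n)\to a(J)$. By dominated convergence,
$$\int_Je^{a(J)s}\,d\beta\ge0.\tag2$$

Suppose that $\int\omega\,d\beta<0$. Choose $\zeta>0$ so small that $\beta'=\beta+\zeta\,ds$ satisfies $\int\omega\,d\beta'<0$. Let $\mathcal K$ be the set of centered log-concave $\nu$ with
$$0\le\nu\le\omega,\qquad\int\nu\,d\beta'\le\int\omega\,d\beta'.$$
These functions are unimodal and uniformly bounded. By Helly's selection theorem, every sequence in $\mathcal K$ has a subsequence that converges at every point. The limit lies in $\mathcal K$, by dominated convergence. Hence some $\nu\in\mathcal K$ minimizes $\int\nu\,ds$.

The set $J=\{\nu>0\}$ is an interval. It has positive length, because $\int\nu\,d\beta'<0$ and $\beta'$ has no negative atoms. Since $\nu$ is centered, $0$ is interior to $J$.

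Put $q_{\delta,a}(s)=\min(\nu(s)/\delta,\,e^{as})$. As $\delta\downarrow0$ this converges pointwise and boundedly to $e^{as}\mathbf 1_J$. So for each $n$ there is $\delta_n<1/n$ such that $\int q_{\delta_n,a}A\,ds$ has opposite signs at $a=a(J)\pm1/n$. By continuity in $a$, there are $a_n\to a(J)$ such that $q_n=q_{\delta_n,a_n}$ is centered. By (2),
$$\int q_n\,d\beta'\longrightarrow\int_Je^{a(J)s}\,d\beta'>0.$$

The function
$$\nu-\delta_nq_n=e^{a_ns}\big(\nu e^{-a_ns}-\delta_n\big)_+$$
is centered. It is log-concave, because $r\mapsto\log(e^r-\delta_n)$ is increasing and concave on $(\log\delta_n,\infty)$. For large $n$ it therefore belongs to $\mathcal K$, and its Lebesgue integral is smaller than that of $\nu$. This is a contradiction. ∎

## 3. Proofs of Theorems 1 and 2

### The dual variable

Assume that $V=1/\Phi''$ is concave. Fix $f$ with values in a compact subset of $I$, not almost surely constant. We make two reductions.

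- We truncate $f$ at its essential infimum and supremum. This preserves all entropies and does not increase the energy.
- We subtract a linear function from Φ so that $\Phi'(\mu f)=0$. This changes neither the entropies nor the energy.

Put $u=\Phi'(f)$ and $K=[\operatorname{ess\,inf}u,\operatorname{ess\,sup}u]$. Then $0$ is interior to $K$. For bounded Borel $\nu$ on $K$, define the Lipschitz functions
$$X_\nu(t)=\int_0^t\nu(s)\,ds,\qquad H_\nu(t)=\int_0^ts\,\nu(s)\,ds.$$
Let $A(s)=\mu(u>s)$ for $s\ge0$ and $A(s)=-\mu(u<s)$ for $s<0$. This $A$ satisfies the hypothesis of Section 2. Fubini's theorem gives
$$\mu X_\nu(u)=\int_K\nu A\,ds,\qquad\mu H_\nu(u)=\int_Ks\,\nu A\,ds.\tag3$$

*The weight of Φ.* Let $\omega=((\Phi')^{-1})'=V\circ(\Phi')^{-1}$ on $K$. It is positive and continuous. The right derivative of $\log\omega$ is $V'_+\circ(\Phi')^{-1}$, which is nonincreasing. So $\omega$ is log-concave. Whenever $\Phi'(x)\in K$,
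$$X_\omega(\Phi'(x))=x-\mu f,\qquad H_\omega(\Phi'(x))=\Phi(x)-\Phi(\mu f).\tag4$$
In particular $\omega$ is centered and $\mu H_\omega(u)=\operatorname{Ent}^\Phi_\mu f$.

*Needles.* Let $\nu=e^{as}\mathbf 1_J$ be a centered needle, and let $\bar u$ be the truncation of $u$ to $J$. Then $X_\nu(u)=X_\nu(\bar u)$ and $H_\nu(u)=H_\nu(\bar u)$. If $a\ne0$, then for $t\in J$,
$$1+aX_\nu(t)=e^{at},\qquad a^2H_\nu(t)=at\,e^{at}-e^{at}+1.\tag5$$
Thus $g=e^{a\bar u}$ has mean 1, and $\mu H_\nu(u)=a^{-2}\operatorname{Ent}_\mu g$. If $a=0$, then $X_\nu(u)=\bar u$ has mean 0, and $\mu H_\nu(u)=\frac12\operatorname{Var}_\mu\bar u$.

### Theorem 1: (a) implies (b)

Let $f\in\mathcal D$. The functional $\Lambda(\nu)=\mathcal E(u,X_\nu(u))$ is linear, and by (A) it is nonnegative when $\nu\ge0$. By the Riesz representation theorem, there is a finite positive measure $m$ on $K$ with $\Lambda(\nu)=\int\nu\,dm$ for all continuous $\nu$.

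A needle $\nu$ is upper semicontinuous, hence a decreasing limit of continuous functions. Positivity of $\Lambda$, followed by (A), gives
$$\int\nu\,dm\ge\Lambda(\nu)\ge\mathcal E(\bar u,X_\nu(\bar u)).$$
Suppose that the needle is centered. If $a\ne0$, the right side equals
$$a^{-2}\mathcal E(\log g,g)\ge\rho_0\,a^{-2}\operatorname{Ent}_\mu g.$$
If $a=0$, it equals $\mathcal E(\bar u,\bar u)\ge\frac{\rho_0}2\operatorname{Var}_\mu\bar u$. In both cases $\int\nu\,dm\ge\rho_0\,\mu H_\nu(u)$.

By (3), the measure $\beta=m-\rho_0\,sA(s)\,ds$ satisfies the hypotheses of Lemma 4. Since $\omega$ is continuous, the lemma and (4) give
$$0\le\int\omega\,d\beta=\mathcal E(\Phi'(f),f)-\rho_0\operatorname{Ent}^\Phi_\mu f.\qquad∎$$

### Proof of Theorem 2

Put $v_i=\Phi'(T_if)$, which takes values in $K$. Let $Y_\nu(t)=\int_0^tX_\nu=tX_\nu(t)-H_\nu(t)$, and define
$$L(\nu)=c_0\,\mu H_\nu(u)-\sum_{i=1}^kc_i\,\mu_i\big[v_i\,T_i(X_\nu(u))-Y_\nu(v_i)\big].$$
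This functional is linear and bounded by a constant times $\int_K|\nu|\,ds$. Hence $L(\nu)=\int\nu\,d\beta$ for a signed measure $\beta$ with bounded density.

By (4), $T_i(X_\omega(u))=T_if-\mu f=X_\omega(v_i)$. For $\nu=\omega$ the bracket therefore equals $H_\omega(v_i)$, and
$$L(\omega)=c_0\operatorname{Ent}^\Phi_\mu f-\sum_ic_i\operatorname{Ent}^\Phi_{\mu_i}(T_if).$$

Now let $\nu=e^{as}\mathbf 1_J$ be a centered needle. The map $X_\nu$ is a homeomorphism from $J$ onto $X_\nu(K)$. So $T_i(X_\nu(u))=X_\nu(z_i)$ for a measurable $J$-valued function $z_i$. Since $Y_\nu$ is convex with derivative $X_\nu$,
$$v_iX_\nu(z_i)-Y_\nu(v_i)\le z_iX_\nu(z_i)-Y_\nu(z_i)=H_\nu(z_i).$$
If $a\ne0$, then (5) gives $e^{az_i}=T_ig$, and therefore
$$L(\nu)\ge a^{-2}\Big(c_0\operatorname{Ent}_\mu g-\sum_ic_i\operatorname{Ent}_{\mu_i}(T_ig)\Big)\ge0.$$
If $a=0$, then $z_i=T_i\bar u$, and
$$2L(\nu)\ge c_0\operatorname{Var}_\mu\bar u-\sum_ic_i\operatorname{Var}_{\mu_i}(T_i\bar u)\ge0.$$
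The last inequality follows by applying the hypothesis to $1+\delta\bar u$ and letting $\delta\to0$. Lemma 4 now gives $L(\omega)\ge0$. ∎

### Theorem 1: the remaining implications

Clearly (b) implies (c). Assume (c). On the cube with the uniform measure, use the normalization
$$\mathcal E(f,g)=\sum_i\mu[(f-E_if)(g-E_ig)],$$
where $E_i$ averages over the $i$th coordinate. Gross's inequality [Gr] states that $\operatorname{Ent}_\mu g^2\le2\mathcal E(g,g)$. Together with $4\mathcal E(\sqrt f,\sqrt f)\le\mathcal E(f,\log f)$, it gives $\rho_0\ge2$. So $\kappa_\Phi\ge2$ on every cube.

First let Φ be smooth. Fix $x\in I$ and put $d_j=\Phi^{(j)}(x)$. Let $Z$ be the sum of the coordinates divided by $\sqrt n$, and let $Y=Z^2-1$. These are eigenfunctions of $\mathcal E$ with eigenvalues 1 and 2. With $v=2-2/n$,
$$\mu Y^2=\mu(Z^2Y)=v,\qquad\mu Z^4=1+v,$$
and the odd moments of $Z$ vanish. For $f=x+\delta Z+\delta^2rY$, Taylor expansion gives
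$$\begin{aligned}
\mathcal E(f,\Phi'(f))&=d_2\delta^2+\Big(2v(d_2r^2+d_3r)+\tfrac{1+v}6d_4\Big)\delta^4+O(\delta^5),\\
2\operatorname{Ent}^\Phi_\mu f&=d_2\delta^2+\Big(v(d_2r^2+d_3r)+\tfrac{1+v}{12}d_4\Big)\delta^4+O(\delta^5).
\end{aligned}$$
Hence $v(d_2r^2+d_3r)+\frac{1+v}{12}d_4\ge0$. Taking $r=-d_3/(2d_2)$ and letting $n\to\infty$ yields $d_2d_4\ge2d_3^2$. This says that $(1/\Phi'')''(x)\le0$.

For general $\Phi\in C^2$, note that (1) with constant 2 is preserved by translating Φ and by averaging. It therefore holds for the mollifications $\Phi_h$ of Φ, on slightly smaller intervals. Each $1/\Phi_h''$ is concave, and so is the pointwise limit $1/\Phi''$. ∎

## 4. Proof of Theorem 3

Write $\varepsilon=p-1$ and $\eta=\varepsilon\log(e/\varepsilon)$. The letter $C$ denotes universal constants.

### The lower bound

We may assume $\varepsilon\le1/2$, since otherwise (i) is trivial for $C\ge2$. Let
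$$D(x)=\frac{x^p-1-p(x-1)}\varepsilon,\qquad\text{so that}\qquad D''(x)=px^{\varepsilon-1}.$$
For bounded $f\in\mathcal D$ with $\inf f>0$ and $\mu f=1$, put
$$U(f)=\mu D(f)=\frac{\mu f^p-1}\varepsilon,\qquad W(f)=\frac{\mathcal E(f,f^\varepsilon)}\varepsilon.$$
By homogeneity, $\alpha_p=\frac p2\inf W/U$. We will split $W$ into two energies. The modified log-Sobolev inequality is applied to one and the Poincaré inequality to the other.

**Step 1: the weights.** Let $t=4\lambda\varepsilon/\rho_0$ and $\theta=(t/2)^2/\sinh^2(t/2)\in(0,1)$. For $\sigma>0$ consider
$$R(\sigma)=\frac1{1-e^{-\sigma}}-\frac\theta\sigma,\qquad\sigma^2R'(\sigma)=\theta-\frac{(\sigma/2)^2}{\sinh^2(\sigma/2)}.$$
The function $R$ is positive, tends to 1 at infinity, and has its minimum at $t$. So $\gamma=R(t)$ lies in $(0,1]$. With $b(\sigma)=\int_0^1e^{s\sigma}ds$, we obtain
$$\gamma(e^\sigma-1)\le e^\sigma-\theta b(\sigma)\quad(\sigma>0),\qquad\theta\rho_0+4\gamma\lambda\varepsilon=2\mathsf B_p(\rho_0,\lambda).\tag6$$

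**Step 2: reduction to $f\ge\varepsilon$.** Let $\tilde f=\varepsilon+(1-\varepsilon)f$. By (A) and the concavity of $x^\varepsilon$, we have $W(\tilde f)\le W(f)$. To compare the values of $U$, use
$$D(1+z)=pz^2\int_0^1(1-s)(1+sz)^{\varepsilon-1}\,ds,$$
and replace $z$ by $(1-\varepsilon)z$. For $z\ge0$ the integral does not decrease.

For $-1<z<0$, the integrand lies between $1-s$ and $1$, and
$$1+s(1-\varepsilon)z\le(1+sz)\Big(1+\frac\varepsilon{1-s}\Big).$$
The integral, which is at least $1/2$, thus decreases by at most $\int_0^1\frac{\varepsilon}{1-s+\varepsilon}ds\le\eta$. Hence $U(\tilde f)\ge(1-C\eta)U(f)$.

It therefore suffices to prove
$$2\mathsf B_p(\rho_0,\lambda)\,U(f)\le(1+C\eta)\,W(f)\qquad\text{when }f\ge\varepsilon,\ \mu f=1.\tag7$$

**Step 3: splitting the energy.** Put $M=\varepsilon^{-2}$ and
$$\psi(x)=\int_0^1x^{1+s\varepsilon}ds=x\,b(\varepsilon\log x),\qquad\phi(x)=\int_M^{\max(x,M)}\sqrt{\frac{s^\varepsilon-1}s}\,ds.$$
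We claim that
$$\frac\theta{p^2}\,\mathcal E\big(\psi(f),\log\psi(f)\big)+\gamma\,\mathcal E\big(\phi(f),\phi(f)\big)\le(e^\eta+4\varepsilon)\,W(f).\tag8$$

Fix $x>y\ge\varepsilon$. Put $\sigma=\varepsilon\log x$, $\tau=\varepsilon\log y$, and
$$j=(x-y)\log\frac xy,\qquad G=\frac{e^\sigma-e^\tau}{\sigma-\tau}=\int_0^1e^{s\sigma+(1-s)\tau}ds.$$
Then $Gj=(x-y)(x^\varepsilon-y^\varepsilon)/\varepsilon$. Since $\tau\ge-\eta$, we have $b(\sigma)\le e^\eta G$.

The function $\psi(s)/s$ is increasing, and $0<\psi'(s)\le p\psi(s)/s$. Therefore
$$(\psi(x)-\psi(y))\big(\log\psi(x)-\log\psi(y)\big)\le p^2b(\sigma)\,j.\tag9$$

Next we show that
$$\gamma(\phi(x)-\phi(y))^2\le4\varepsilon Gj+\big(e^\eta G-\theta b(\sigma)\big)j.\tag{10}$$
If $x\le M$, the left side vanishes and the right side is nonnegative. Otherwise $\sigma>0$. Put $h=4(\sqrt x-\sqrt y)^2$. By the definition of $\phi$ and (6),
$$\gamma(\phi(x)-\phi(y))^2\le\gamma(e^\sigma-1)h\le(e^\sigma-G)h+\big(e^\eta G-\theta b(\sigma)\big)h.$$
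In the second term use $h\le j$. In the first use $h\le4(x-y)$ and
$$0\le e^\sigma-G\le e^\sigma-e^\tau=\varepsilon G\log(x/y).$$
This proves (10). Adding $\theta p^{-2}$ times (9) to (10) and applying (A⁺) proves (8).

**Step 4: the entropy term.** We have $\mu f=1$ and $\psi(x)\log x=(x^p-x)/\varepsilon$. The variational formula for entropy gives
$$\operatorname{Ent}_\mu\psi(f)\ge\mu\big(\psi(f)\log f\big)=U(f).\tag{11}$$

**Step 5: the variance term.** We claim that, for all $x>0$,
$$4\varepsilon D(x)\le(1-\varepsilon^2)\phi(x)^2+C\eta\,(x^{p/2}-1)^2.\tag{12}$$
On $(0,M^2]$ we have $D''(x)\le p\,\varepsilon^{-4\varepsilon}/x\le C/x$. So for $x\le M^2$,
$$D(x)\le C(x\log x-x+1)\le C(1+\log_+x)(\sqrt x-1)^2\le C\log(e/\varepsilon)\,(x^{p/2}-1)^2.$$
The middle inequality follows by comparing its two sides at $0$, $1$ and $\infty$. This gives (12) for $x\le M^2$.

For $x>M^2$, restrict the integral defining $\phi$ to $[x/M,x]$. This gives
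$$\phi(x)^2\ge4(1-\varepsilon)^2(M^{-\varepsilon}x^p-x).$$
Since $M^{-\varepsilon}\ge1-2\eta$, it follows that $(1-\varepsilon^2)\phi(x)^2\ge4(x^p-x)-C\eta x^p$. Here $x\ge16$, so $\varepsilon D(x)\le x^p-x$ and $x^p\le2(x^{p/2}-1)^2$. This completes the proof of (12).

Markov's inequality gives $\mu(\phi(f)\ne0)\le\varepsilon^2$. By Cauchy–Schwarz,
$$\operatorname{Var}_\mu\phi(f)\ge(1-\varepsilon^2)\,\mu\big(\phi(f)^2\big).$$
To control the error in (12), let $g=f^{p/2}$. Since $\mu g\le1\le\mu g^2$, we have $(1-\mu g)^2\le1-(\mu g)^2\le\operatorname{Var}_\mu g$. Cauchy–Schwarz also gives
$$(x^{p/2}-y^{p/2})^2\le\frac{p^2}{4\varepsilon}(x-y)(x^\varepsilon-y^\varepsilon).$$
Therefore
$$\lambda\,\mu\big((g-1)^2\big)\le2\lambda\operatorname{Var}_\mu g\le2\mathcal E(g,g)\le2W(f).$$
Integrating (12) now yields
$$\lambda\operatorname{Var}_\mu\phi(f)\ge4\lambda\varepsilon\,U(f)-C\eta\,W(f).\tag{13}$$

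**Step 6: conclusion.** Apply the modified log-Sobolev and Poincaré inequalities to the two terms of (8). By (11) and (13),
$$(1+C\eta)W(f)\ge\big(\theta p^{-2}\rho_0+4\gamma\lambda\varepsilon\big)U(f)\ge2p^{-2}\,\mathsf B_p(\rho_0,\lambda)\,U(f),$$
where the last step uses (6). Since $p^2\le1+3\eta$, this proves (7), and hence (i). ∎

### The upper bound

Choose $w>0$ with $w\coth w=2\ell/\rho$, and put $m=e^{-w}/(2\cosh w)$. On $[0,1]$, let $\mu_0$ have mass $m$ at 1 and mass $1-m$ at 0. Set
$$\mu_\delta=(1-\delta)\mu_0+\delta\,dx,\qquad\mathcal E(f,g)=\ell\,m(1-m)\int_0^1f'g'\,dx,\qquad\mathcal D=H^1[0,1].$$
For $0<\delta<1$ this is a Dirichlet form on $L^2(\mu_\delta)$, that of a sticky Brownian motion.

By Cauchy–Schwarz, $\ell\operatorname{Var}_{\mu_0}g\le\mathcal E(g,g)$. The two-point log-Sobolev inequality [DS, Theorem A.2] states that
$$\operatorname{Ent}_{\mu_0}g^2\le\frac{\log((1-m)/m)}{1-2m}\operatorname{Var}_{\mu_0}g=2w\coth w\,\operatorname{Var}_{\mu_0}g.$$
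So $\rho\operatorname{Ent}_{\mu_0}g^2\le4\mathcal E(g,g)=\mathcal E(g^2,\log g^2)$ for $g>0$.

Both inequalities hold for $\mu_\delta$ up to a factor $1+o(1)$ as $\delta\to0$. To see this, normalize $\int g'^2=1$, so that $g$ has oscillation at most 1. Then $\operatorname{Var}_{\mu_\delta}g\le\operatorname{Var}_{\mu_0}g+\delta$. Also $\operatorname{Ent}_{\mu_\delta}g^2\le\operatorname{Ent}_{\mu_0}g^2+o(1)$, uniformly in $g>0$:

- If $\min g\le1$, use the uniform continuity of $x\log x$ on $[0,4]$.
- If $\min g>1$, put $c=\mu_0g^2$ and use $\operatorname{Ent}_{\mu_\delta}g^2\le\mu_\delta\big(g^2\log(g^2/c)-g^2+c\big)$. The integrand lies between $0$ and $(g^2-c)^2/c\le9$.

After multiplying $\mathcal E$ by $1+o(1)$, we thus have $\rho_0\ge\rho$ and $\lambda\ge\ell$ for $\mu_\delta$.

Take $f$ with $f(0)=e^{-2w}$, $f(1)=e^{2w}$ and $f^{p/2}$ affine. Then $\mu_0f=1$, and
$$\mu_0f^p-1=\frac{2\sinh(pw)\sinh(\varepsilon w)}{\cosh w},\qquad\frac p2\,\mathcal E(f,f^\varepsilon)=\frac{2\ell\varepsilon}p\,\frac{\sinh^2(pw)}{\cosh^2w}.$$
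Letting $\delta\to0$, the infimum in (ii) is at most the quotient of the second quantity by the first, which is
$$\frac{2\ell\varepsilon}p\Big(1-\frac{\sinh((1-\varepsilon)w)}{\sinh((1+\varepsilon)w)}\Big)^{-1}.$$
Finally, by the convexity of $\coth$ on $(0,\infty)$,
$$\frac{\sinh((1-\varepsilon)w)}{\sinh((1+\varepsilon)w)}=\exp\Big(-\int_{(1-\varepsilon)w}^{(1+\varepsilon)w}\coth s\,ds\Big)\le e^{-2\varepsilon w\coth w}=e^{-4\ell\varepsilon/\rho}.$$
This proves (ii). ∎
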